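\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vp}{\vec{p}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
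\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{dfn}{Definition}

\title{On asymptotic massless fields\\ in positive energy representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that in four-dimensional local quantum field theory the incoming and outgoing fields of massless bosons exist in every locally normal representation of positive energy which approaches the vacuum at spacelike infinity. Nothing is assumed about the localization of the sector, its Lorentz covariance, or the rate of this approach. The only further hypothesis concerns the vacuum sector: the particle is created by a pointlike field whose two-point function satisfies a condition of Herbst type at mass zero, with an arbitrary positive exponent. The approximants converge in norm on every subspace of bounded energy, and their limits are free fields. In particular, under this hypothesis incoming photon fields exist in the hypercone localized representations of Buchholz and Roberts, contrary to what has been expected. The proof rests on a bound for the number of thin tubes along a lightcone in which a state of bounded energy can exhibit an event that is rare in the vacuum.

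\vspace{1ex}
\noindent
keywords: quantum field theory, asymptotic fields, infrared problem, positive energy representations

\vspace{1ex}
\noindent
MSC2020: 81T05, 46L60
\end{abstract}

\section{Introduction}\label{int}

Asymptotic fields of massless bosons were constructed by Buchholz~\cite{bu77} in the vacuum sector of an arbitrary local theory in four dimensions. His argument combines the Huygens principle with the cyclicity of the vacuum vector. Electrically charged states and infravacua belong to representations which contain no such vector. This raises the question whether positivity of energy is enough to make photons asymptotically free there as well.

The known results cover sectors which can be compared with the vacuum in a region extending to infinity. Buchholz~\cite{bu82} obtained the asymptotic electromagnetic field under a selection criterion of this kind. Alazzawi and Dybalski~\cite{ad17} obtained the outgoing field in the hypercone localized representations of Buchholz and Roberts~\cite{br14}. They expected the incoming field not to exist in these representations, because its approximants meet a strongly fluctuating background of radiation; the review~\cite{dd23} records the same expectation. Duch and Herdegen~\cite{dh15} described asymptotic fields in general representations of positive energy, but in that generality the existence of the limits is one of their assumptions. In non-relativistic models existence follows from a bound on the velocity of the electron~\cite{fgs01}.

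We prove that both asymptotic fields exist, and are free, without any condition of localization (Theorem~\ref{main}). The price is a regularity condition on one vacuum two-point function, of the kind used in~\cite{hb71,dy05,dh15}. The vacuum sector itself does not need this condition, and we do not know whether it can be dropped in other sectors. It admits any power law at mass zero, but not a logarithmic one.

The difficulty is the following. The increment of an approximant over a time $\tau$ is a sum of operators localized in tubes along the lightcone, of length $\tau$ and transverse width $\sqrt\tau$. Each term is small in the vacuum. A state of bounded energy may, however, contain arbitrarily many soft quanta, and need not be close to the vacuum on these tubes. We show instead that events which are very rare in the vacuum remain rare on most tubes (Theorem~\ref{count}), and that a large value of a term is such an event. The terms are then added with the following form of a lemma of Buchholz~\cite{bu90}. Here $P_E$ projects onto energies $\leq E$, and $\D_0=\bigcup_EP_E\Hc$.

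\begin{lem}\label{bu}
Let $B$ and $B^*$ leave $\D_0$ invariant and be bounded on each $P_E\Hc$. If $B$ lowers the energy by at least $\ka>0$, then
\[
 \|BP_E\|^2\leq(E/\ka)\,\|P_E[B,B^*]P_E\|\,.
\]
\end{lem}
\begin{proof}
Let $b(E)=\|BP_E\|$ and let $c$ be the norm on the right. For a unit vector $\psi\in P_{E'}\Hc$, $E'\leq E$,
\[
 \|B\psi\|^4\leq\|B^*B\psi\|^2=\|B^2\psi\|^2+\<B\psi,[B,B^*]B\psi\>\leq\big(b(E'-\ka)^2+c\big)\|B\psi\|^2\,.
\]
Thus $b(E')^2\leq b(E'-\ka)^2+c$, while $b=0$ below $\ka$.
\end{proof}

Several other tools are borrowed. The dyadic summation over energy transfer in Lemma~\ref{unif} is due to Herdegen~\cite{he14}. Lemma~\ref{bog} is a ground state inequality of Bogoliubov type, cf.~\cite{lpw81}. Theorems~\ref{holder} and~\ref{indep} adapt the differential inequalities of Gross~\cite{gr75} and Herbst (see~\cite{le01}); the first of them is related to the Bekenstein bounds for localized states in~\cite{lo24,hl25}. The induction on scales in Theorem~\ref{count} resembles the one used by Guth for the multilinear Kakeya inequality~\cite{gu15}.

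We now fix the framework. Let $O\mapsto\A(O)$ be an isotonous, local net of von Neumann algebras on $\Hc_0$, indexed by double cones in $\mR^4$. It is covariant under a continuous unitary representation $U_0$ of the proper orthochronous Poincar\'e group, which satisfies the spectrum condition. The vacuum $\W$ is cyclic and spans the translation invariant vectors; $\w$ is its state. We put $O_r=\{|x^0|+|\vx|<r\}$. For a bounded open region $\Rc$, $\A(\Rc)$ is the von Neumann algebra generated by the double cones in $\Rc$. We write $B(x)$ for translates, $B(s)=B(s,\vec0)$ and $\dot B=\p_0B$. An operator is \emph{smooth} if $B(x)$ is smooth in norm. Further,
\[
 B[k]=\int k(s)B(s)\,ds\,,\qquad \hat k(\nu)=\int k(s)e^{i\nu s}ds\,,\qquad k_\ka(s)=\ka\,k(\ka s)\,.
\]
If $\hat k\in C_c^\infty(-\infty,0)$, we call $k$ a \emph{filter}; then $B[k]$ lowers the energy. The letters $C,c$ denote positive constants which may change from line to line.

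\begin{dfn}\label{adm}
A representation $\pi$ of the quasilocal algebra on $\Hc$ is admissible if\\
(i) it is normal on each $\A(O)$;\\
(ii) translations are implemented by a continuous group $U(x)=e^{ix\cdot P}$ with spectrum in $\overline{V_+}$;\\
(iii) $\pi(B(0,\vx))\to\w(B)1$ weakly as $|\vx|\to\infty$, for each smooth local $B$.
\end{dfn}
Condition (iii) only identifies the vacuum of the sector. The vacuum representation is admissible by the cluster property. We put $H=P^0$, write $\psi(B)=\<\psi,\pi(B)\psi\>$, and often omit $\pi$. Expressions containing $\w$ or $\W$ always refer to $\Hc_0$.

\begin{dfn}\label{reg}
A field $\Phi$ is a finite covariant multiplet of hermitian Wightman fields on $\bigcap_nD(H^n)\subset\Hc_0$ such that $\|P_E\Phi(0)P_E\|$ grows at most polynomially and the closure of $\Phi(f)$ is affiliated with $\A(O)$ whenever $\supp f\subset O$ (cf.~\cite{fh81}). Its spin $S$ is the least number such that boosts of rapidity $\zeta\geq0$ act on the multiplet by matrices of norm $O(e^{S\zeta})$. Put $g^\rho(x)=\rho^{-4}g(x/\rho)$. The field is regular if there is $\beta>0$ such that for all $g\in C_c^\infty$
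\begin{equation}\label{herbst}
 \|(\Box\Phi)(g^\rho)\W\|=O(\rho^{-\Delta})\quad(\rho\to\infty)\,,\qquad\Delta=3+S+\beta\,.
\end{equation}
\end{dfn}
For a scalar field ($S=0$), and for a Maxwell field with $dF=0$ ($S=1$), the K\"all\'en--Lehmann representation shows that \eqref{herbst} holds if the spectral measure of the squared mass satisfies $\sigma((0,\mu^2])=O(\mu^{2\beta})$. In electrodynamics with massive charges the continuum at small mass comes from three-photon states, and perturbative power counting suggests $\beta=4$.

Let $\Pi_0$ project onto the massless vectors of $\Hc_0$, those with $p^0=|\vp|>0$. Let $\hs$ be the closed span of all $\Pi_0\Phi(f)\W$ with $\Phi$ regular. With $dn$ the normalized measure on $S^2$, the approximants of~\cite{bu77} are
\begin{equation}\label{approx}
 A_r(F)=r\int F(n)A(r,rn)\,dn\,,\qquad A^{t,\tau}(F)=-2\int_0^1h(s)\,\dot A_{t+\tau s}(F)\,ds\,.
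\end{equation}
Here $F$ is real and smooth and $h$ is a probability density. Incoming approximants have $-t-\tau s$ in place of $t+\tau s$.

Section~\ref{est} contains estimates for bounded observables. Section~\ref{fields} applies them to regular fields. In Section~\ref{applic} we prove that $\pi(A^{t,\tau}(F))P_E$ converges in norm whenever $\pi$ is admissible and $\Pi_0A\W\in\hs$, and we draw consequences for hypercone localized representations and for Compton scattering. Three technical lemmas are placed in the appendices.

\section{Estimates}\label{est}

The first two lemmas use only conditions (i) and (ii) of Definition~\ref{adm}.

\begin{lem}\label{bog}
Let $Z=Z^*$ be bounded, with $Z(x)$ of class $C^1$ in norm. For $e\in\overline{V_+}$ and a unit vector $\psi\in D(H)$,
\[
 |\psi(\p_eZ)|^2\leq2\,\<\psi,e\cdot P\,\psi\>\,\|[Z,\p_eZ]\|\,.
\]
\end{lem}
\begin{proof}
The operators $e^{isZ}$ preserve the domain of $G=e\cdot P$, and Taylor's formula gives
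$0\leq e^{-isZ}Ge^{isZ}\leq G+s\,\p_eZ+\frac12s^2\|[Z,\p_eZ]\|$ for all real $s$.
\end{proof}
We apply this with $e=e_0$ and $e=e_0+e_i$. These vectors form a basis, and $e\cdot P\leq2H$ for each of them.

\begin{lem}\label{dir}
Let $A=A^*$ be smooth and local, $\psi\in P_E\Hc$ a unit vector, and $u(x)=\psi(A(x))$. Then $u$ has a limit $u_\infty$ as $|\vx|\to\infty$, independent of $x^0$. For $r,\ka>0$ and a real Schwartz function $k$,
\begin{equation}\label{sphere}
 \int|u(r,rn)-u_\infty|^2dn\leq\frac{CE}{r}\,,\qquad
 |\psi(\dot A_r(F)[k_\ka])|\leq C\sqrt{\ka E}\,\|F\|_2\,.
\end{equation}
\end{lem}
\begin{proof}
For $Z=\int f(\vx)A(x^0,\vx)d^3x$ locality gives $\|[Z,\p_eZ]\|\leq C\|f\|_2^2$. Hence $\|\p_\mu u(x^0,\cdot)\|_2^2\leq CE$ by Lemma~\ref{bog}. By Sobolev's inequality $u(x^0,\cdot)-u_\infty\in L^6$ for some constant $u_\infty$. This constant is the limit because $u$ is Lipschitz, and it is independent of $x^0$ because $\p_0u\in L^2$. Radial integration and the Schwarz inequality give the first bound.

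At each time the function $v(x)=\psi(\dot A(x)[k_\ka])$ satisfies $\|v\|_2\leq C\sqrt E$ and $\|\nabla v\|_2\leq C\ka\sqrt E$. Radial integration gives $r^2\int v(r,rn)^2dn\leq\|v\|_2\|\nabla v\|_2$, and the second bound follows.
\end{proof}

Call a local operator $Q$ \emph{$K$-rare} if $0\leq Q\leq1$ and $\w(Q)\leq e^{-K}$. Let $Q\in\A(O_1)$ be $K$-rare, $K\geq12$. With $|x|$ the Euclidean norm, put
\[
 Y=1+\int\big(e^{K(1-|x|)}-1\big)_+\,Q(x)\,dx\,,\qquad X=\log Y\in\A(O_4)\,,
\]
and let $\bar Q$ be the mean of $Q(x)$ over the ball $|x|\leq e^{-K/16}$. Until the end of Theorem~\ref{indep} all constants are numerical. We have
\begin{equation}\label{Y}
 \w(X)\leq\log\w(Y)\leq C\,,\qquad Y\geq c\,e^{K/4}\bar Q\,.
\end{equation}
The weight $w$ in the integral obeys $|\nabla w|\leq K(w+1)$ on the unit ball, so $\pm\p_eY\leq CKY$. Lemma~\ref{log} in Appendix~\ref{applog} then gives
\begin{equation}\label{XX}
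 \|e^{sX}[X,\p_eX]e^{-sX}\|\leq CK\,,\qquad|s|\leq1/4\,.
\end{equation}
It is essential that this bound is linear in $K$, although $\|X\|$ and $\|\p_eX\|$ may both be of order $K$.

For a real, finitely supported $f$ on $\mZ^3$ let $X_f=\sum_zf(z)X(0,10z)$. Different terms belong to commuting algebras. Let $\vph_j$ be the uniform probability distribution on $\{0,\dots,2^j-1\}^3$.

\begin{lem}\label{lat}
Let $\pi$ be admissible, $\psi\in D(H)$ a unit vector and $\E=\<\psi,H\psi\>$. Then\\[1ex]
(i) $|\psi(X_{f*\vph_j}-X_{f*\vph_{j+1}})|\leq C\,2^j\|f*\vph_j\|_2\sqrt{K\E}$;\\[1ex]
(ii) $|\psi(X_{f*\vph_j})-\w(X)\sum_zf(z)|\leq C\,2^{-j/2}\|f\|_1\sqrt{K\E}$;\\[1ex]
(iii) $\operatorname{Re}\<\psi,e^{X_f}He^{-X_f}\psi\>\geq\E-CK\|f\|_2^2$ if $\|f\|_\infty\leq1/4$.
\end{lem}
\begin{proof}
Put $u(x)=\psi(X(x))$. By \eqref{XX}, Lemma~\ref{bog} applied to all $X_f(y)$ gives $\sum_z|\p_\mu u(y+(0,10z))|^2\leq CK\E$ for every $y$. Hence a shift by a vector in $2^j\{0,1\}^3$ changes $z\mapsto u(0,10z)$ by at most $C2^j\sqrt{K\E}$ in $\ell^2$. As $\vph_{j+1}$ is the mean of these shifts of $\vph_j$, we get (i).

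For (ii) it suffices to take $f$ concentrated at one point. Sum (i) over all larger scales, using $\|\vph_j\|_2=2^{-3j/2}$. The limit is identified by Definition~\ref{adm}\,(iii), since $X$ is a norm limit of smooth local operators.

Finally, with $Z=X_f$,
\[
 e^ZHe^{-Z}=H+i\dot Z+i\int_0^1(1-s)\,e^{sZ}[Z,\dot Z]e^{-sZ}ds\,.
\]
The second term is antihermitian, and the third has norm at most $CK\|f\|_2^2$ by \eqref{XX}.
\end{proof}

\begin{thm}\label{holder}
There are numerical constants $C$ and $\theta\in(0,1)$ such that in every admissible representation
\[
 \|\pi(B)e^{-rH}\|\leq C\,\|B\|^{1-\theta}\|B\W\|^\theta\,,\qquad B\in\A(O_r)\,.
\]
\end{thm}
\begin{proof}
The assumptions do not single out a unit of length, so let $r=1$. It suffices to prove $\|e^{-H}Qe^{-H}\|\leq Ce^{-cK}$ for $K$-rare $Q$ with $K\geq12$, and to take $Q=B^*B/\|B\|^2$.

Let $0<\mu\leq1/4$, $\xi\in D(H)$ and $\psi_s=e^{\mu sX}e^{-sH}\xi$ for $0\leq s\leq1$. With $\E$ the mean energy of $\psi_s$, parts (ii) and (iii) of Lemma~\ref{lat} give
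\[
 \frac{d}{ds}\log\|\psi_s\|\leq C\mu+C\mu\sqrt{K\E}-\E+C\mu^2K\leq C(1+\mu^2K)\,.
\]
Thus $\|Y^\mu e^{-H}\|\leq Ce^{C\mu^2K}$. By \eqref{Y} and operator monotonicity, $Y^{2\mu}\geq c\,e^{\mu K/2}\bar Q$. A small fixed $\mu$ therefore gives $\|e^{-H}\bar Qe^{-H}\|\leq Ce^{-cK}$. Since $\|(U(x)-1)e^{-H}\|\leq C|x|$, replacing $\bar Q$ by $Q$ costs at most $Ce^{-K/16}$.
\end{proof}

Next we show that rare events placed in a spacelike plane are almost independent in the vacuum.

\begin{thm}\label{indep}
Let $x_1,\dots,x_n$ be distinct points of the form $(0,10z_1,10z_2,0)$ with $z_1,z_2\in\mZ$, and let $Q_i\in\A(O_1+x_i)$ be $K$-rare. If $K\geq C\log2n$, then
\[
 \w(\bar Q_1\cdots\bar Q_n)\leq\exp\big(-cKn/\log^22n\big)\,.
\]
\end{thm}
\begin{proof}
Form $X$ from the $K$-rare operator $Q=n^{-1}\sum_iQ_i(-x_i)$. Let $f$ be the indicator function of the $n$ lattice points, and $l$ the least integer with $4^l\geq n$. Write $f=\sum_{j=0}^lf_j$, where $f_j=f*\vph_j-f*\vph_{j+1}$ for $j<l$ and $f_l=f*\vph_l$. Then $\|f_j\|_\infty\leq1$ and $\|f_j\|_2\leq2\|f*\vph_j\|_2$. Since $f$ is supported in a plane, $\|f*\vph_j\|_\infty\leq2^{-j}$. Hence
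\[
 \|f*\vph_j\|_2^2\leq n\,2^{-j}\,,\qquad\text{and also}\qquad\|f*\vph_l\|_2^2\leq n^28^{-l}\,.
\]

For $0\leq\mu\leq1/4$ let $\psi$ be the normalized vector $e^{\mu X_{f_j}}\W$. It is annihilated by $e^{\mu X_{f_j}}He^{-\mu X_{f_j}}$, so $\E\leq C\mu^2K\|f_j\|_2^2$ by Lemma~\ref{lat}\,(iii). Parts (i) and (ii) of that lemma now give
\[
 \tfrac12\frac{d}{d\mu}\log\w\big(e^{2\mu X_{f_j}}\big)=\psi(X_{f_j})\leq C\mu Kn+Cn\,\delta_{jl}\,.
\]
The operators $X_{f_j}$ commute. Integrating and using H\"older's inequality, we find for $\mu\leq1/(2l+2)$
\[
 \log\w\big(e^{\mu X_f}\big)\leq C(l+1)^2\mu^2Kn+C\mu n\,.
\]
On the other hand $Y(x_i)\geq c\,e^{K/4}\bar Q_i/n$ by \eqref{Y}. Inequalities between positive operators in commuting algebras may be multiplied, so
\[
 e^{\mu X_f}=\prod_iY(x_i)^\mu\geq(c\,e^{K/4}/n)^{\mu n}\,\bar Q_1\cdots\bar Q_n\,.
\]
It remains to take $\mu=c(l+1)^{-2}$ with $c$ small.
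\end{proof}

Tubes along a lightcone do not lie in a plane. However, neighbouring tubes do so approximately in a suitable Lorentz frame, and this permits an induction. For given $t,\tau,R$, and with $\hat x=\vx/|\vx|$, put
\[
 \Sc(n,\vth)=\big\{x:\ \big||\vx|-t\big|<R\tau\,,\ \big|x^0-|\vx|\big|<R\,,\ |\hat x-n|<R\vth\big\}\,.
\]

\begin{thm}\label{count}
Let $R\geq2$, $E>0$ and $\vep>0$. For every sufficiently large $\la$ there are $C$ and $\tau_0$ with the following property. Let $\pi$ be admissible, $\tau_0\leq\tau\leq t/\la^2$ and $\vth=\sqrt\tau/t$. Let the points $n_i\in S^2$ be $\vth$-separated, and let $Q_i\in\A(\Sc(n_i,\vth))$ be $K$-rare. Then for all unit vectors $\psi\in P_E\Hc$
\[
 \vth^2\sum_i\psi(Q_i)\leq C\,\tau^{2\vep}/K\,.
\]
\end{thm}
\begin{proof}
Take $\la\geq R$. Put $\vth_j=\la^j\vth$ for $0\leq j\leq m$, where $m$ is the largest integer with $t\vth_m\leq\tau$; thus $\la^m\leq\sqrt\tau$. Let $\Rc_j(n)$ be the Euclidean $j/\tau$-neighbourhood of $\Sc(n,\vth_j)$. Let $N_j(K)$ be the supremum of $\sum_i\psi(Q_i)$ over unit vectors $\psi\in P_E\Hc$, over $\vth_j$-separated sets $\{n_i\}$, and over $K$-rare $Q_i\in\A(\Rc_j(n_i))$. Put $\sigma_j=\vth^2\sup_{K>0}KN_j(K)$.

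Each $\Rc_m(n)$ lies in a translate of $O_{C\tau}$. Theorem~\ref{holder} gives $\psi(Q_i)\leq Ce^{C\tau-\theta K}$ there, and hence $\psi(Q_i)\leq C\tau/K$. There are at most $C\la^2t^2/\tau^2$ points, so $\sigma_m\leq C$. We shall prove
\begin{equation}\label{rec}
 \sigma_j\leq C_R\log^3\!\la\;\sigma_{j+1}+C\tau^\vep\,,
\end{equation}
where $C_R$ depends only on $R$. If $\la$ is so large that $C_R\log^3\la\leq\la^{2\vep}$, iteration gives $\sigma_0\leq C\tau^{2\vep}$, as claimed.

At every level there are at most $C\vth^{-2}$ points. This settles the range $K\leq\tau^\vep$ in \eqref{rec}, so let $K\geq\tau^\vep$. Choose a maximal $\vth_{j+1}$-separated set, and assign each $n_i$ to a point $n'$ of this set with $|n_i-n'|\leq\vth_{j+1}$. At most $C\la^2$ points are assigned to $n'$, and for them $\Sc(n_i,\vth_j)\subset\Sc(n',\vth_{j+1})$.

Fix $n'$ and put $w=t\vth_j\in[\sqrt\tau,\tau]$. Let $x^\pm=x^0\pm\vx\cdot n'$, and let $x^\perp$ be the transverse part of $\vx$. We have $x^-=x^0-|\vx|+\frac12|\vx||\hat x-n'|^2$. As $\la^2\tau\leq t$, the points of $\Rc_j(n_i)$ satisfy
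\[
 |x^-|\leq C_R\,w^2/\tau\,,\qquad|x^+-2t|\leq C_R\,\tau\,,\qquad|x^\perp-tn_i^\perp|\leq C_R\,w\,.
\]
Apply the boost which multiplies $x^+-2t$ by $w/\tau$ and $x^-$ by $\tau/w$. It maps these regions into double cones of radius $C_Rw$, centred at the $w/2$-separated points $tn_i^\perp$ of one spacelike plane. Round the centres to $w\mZ^2$ and sort them by residue classes. This divides the points assigned to $n'$ into at most $C_R$ classes. To each class Theorem~\ref{indep} applies in the boosted frame, with a unit of length $C_Rw$.

In the original frame the averaging in $\bar Q_i$ involves translations of length at most $C\tau e^{-K/16}\leq1/(\tau K)$, if $\tau_0$ is large. Therefore $\bar Q_i\in\A(\Rc_{j+1}(n'))$ and $|\psi(Q_i-\bar Q_i)|\leq1/K$. Within one class the $\bar Q_i$ commute, and we define
\[
 G_k=\sum_{|I|\geq k}\ \prod_{i\in I}\bar Q_i\prod_{i\notin I}(1-\bar Q_i)\,,\qquad1\leq k\leq C\la^2\,.
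\]
This is the formula for the probability that at least $k$ of some independent events occur. Hence
\[
 0\leq G_k\leq1\,,\qquad\sum_kG_k=\sum_i\bar Q_i\,,\qquad G_k\leq\sum_{|I|=k}\prod_{i\in I}\bar Q_i\,.
\]
By Theorem~\ref{indep}, for large $\tau_0$ the operator $G_k\in\A(\Rc_{j+1}(n'))$ is $cKk/\log^2\la$-rare. Summing over $n'$, the classes and $k$, we obtain
\[
 N_j(K)\leq\frac{C}{\vth^2K}+C_R\sum_{k\leq C\la^2}N_{j+1}\Big(\frac{cKk}{\log^2\la}\Big)
 \leq\frac{C+C_R\log^3\!\la\;\sigma_{j+1}}{\vth^2K}\,.
\]
This proves \eqref{rec}.
\end{proof}

\section{Estimates for fields}\label{fields}

From now on $\pi$ is admissible, $\Phi$ is regular and $J=\Box\Phi$. Test functions are real and take values in the dual of the multiplet. We call $f\in C_c^\infty$ a \emph{Gevrey function} if $|\p^\alpha f|\leq C^{|\alpha|+1}|\alpha|!^2$ for all $\alpha$. A family of such functions is \emph{bounded} if the supports and the constants are uniformly bounded.

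Let $B$ be the closure of $\Phi(f)$, and let $e_L$ be the spectral projection of $|B|$ for $[0,L]$. Then $Be_L$ and $B_L=e_LBe_L$ are local and have norm at most $L$. On the domain of the field,
\begin{equation}\label{cheb}
 \|(1-e_L)\psi\|\leq L^{-n}\|B^n\psi\|\,.
\end{equation}

\begin{pr}\label{mom}
There is $m$ such that, for $g$ in a bounded Gevrey family, $\rho\geq1$ and $n\geq1$,
\[
 \|\Phi(g)^n\W\|\leq(Cn^m)^n\,,\qquad\|J(g^\rho)^n\W\|\leq(Cn^m\rho^{-\Delta})^n\,.
\]
\end{pr}
\begin{proof}
The first bound is Lemma~\ref{gev} in Appendix~\ref{appgev}. For the second we work in $\Hc_0$, take one component of $J$, and put $\eta(E)=\|P_EJ(0)P_E\|$. Choose $q\geq\Delta$ with $\eta(E)\leq CE^q$ for $E\geq1$. Let $\gamma(E)=E^\Delta$ for $E\leq1$ and $\gamma(E)=E^q$ for $E\geq1$, so that $\gamma(2E)\leq2^q\gamma(E)$. We claim that $M=\sup_{E\geq E_0}\eta(E)/\gamma(E)$ is bounded uniformly in $E_0>0$.

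Fix $g\in C_c^\infty(O_1)$ whose Fourier transform has no zeros in $|p|\leq3$. Let $E_0\leq E\leq1$, $\rho=1/E$ and $B=J(g^\rho)/(M\gamma(E))$. The operator $P_EJ(0)P_E$ is an integral of translates of $P_EJ(g^\rho)P_E$, with a weight whose $L^1$ norm is independent of $E$. Thus
\[
 \eta(E)\leq CM\gamma(E)\,\|P_EBP_E\|\,.
\]
As $g$ is smooth, $\|(P_{2^{j+1}E}-P_{2^jE})J(g^\rho)P_E\|\leq C_N2^{-jN}\eta(2^{j+1}E)$ for every $N$. Hence $\|BP_E\|\leq C$. By \eqref{herbst}, $\|Be_L\W\|\leq\|B\W\|\leq C/M$. Theorem~\ref{holder} and \eqref{cheb} give
\[
 \|P_EBP_E\|\leq\|Be_LP_E\|+\|BP_E\|^2/L\leq C\big(L^{1-\theta}M^{-\theta}+L^{-1}\big)\,.
\]
So either $M$ equals the supremum over $E\geq1$, or $1\leq C(L^{1-\theta}M^{-\theta}+L^{-1})$ for all $L$. In the second case the choice $L=2C$ bounds $M$. This proves the claim.

A dyadic decomposition of the energy now gives
\[
 \|(1+\rho H)^{-N}J(0)(1+\rho H)^{-N}\|\leq C\rho^{-\Delta}\qquad(N>q,\ \rho\geq1)\,.
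\]
Apply Lemma~\ref{gev} with $\rho$ as the unit of length.
\end{proof}

\begin{pr}\label{transp}
For a Gevrey function $f$ the limit $\Phi_\pi(f)P_E=\lim_{L\to\infty}\pi(B_L)P_E$ exists in norm, and $\|\Phi_\pi(f)P_E\|\leq C_f(1+E)^p$ with $p$ independent of $f$. The map $\Phi_\pi$ is linear, and $\Phi_\pi(f*\nu)=\int\Phi_\pi(f)(x)\,d\nu(x)$ for finite real measures $\nu$ of compact support.
\end{pr}
\begin{proof}
By \eqref{cheb} and Proposition~\ref{mom},
\[
 \|(B-B_L)\W\|\leq\inf_n2L^{-n}\|B^{n+1}\W\|\leq Ce^{-L^\delta}\,,\qquad\delta=1/(2m)\,.
\]
If $\supp f\subset O_r$ and $L\leq L'\leq2L$, Theorem~\ref{holder} gives
\[
 \|\pi(B_{L'}-B_L)P_E\|\leq CL\min\{1,e^{rE-\theta L^\delta}\}\,.
\]
Summation over dyadic $L$ yields the limit and the bound, with $p=1/\delta$. In each of the remaining identities the approximants of the two sides differ by an operator in a fixed local algebra, of norm $O(L)$, whose action on $\W$ is $O(e^{-L^\delta})$. By Theorem~\ref{holder} the limits agree.
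\end{proof}

Let $\Lc$ be the real span of the operators $\Phi_\pi(f)$, for all regular $\Phi$, and of the smooth self-adjoint local observables. Each element of $\Lc$ has derivatives of all orders in $\Lc$, with a common polynomial energy bound. So it extends to a symmetric operator which leaves $\D=\bigcap_nD(H^n)$ invariant. Elements of $\Lc$ with spacelike separated localizations commute on $\D$, because their bounded approximants do. The definitions \eqref{approx} apply to $\Lc$.

\begin{lem}\label{square}
Let $D=\int D_y\,d\mu(y)$ with $D_y\in\Lc$. Suppose that for all $y$ and $s$ the set of $y'$ with $[D_y,D_{y'}(s)]\neq0$ has measure at most $M(1+|s|)^2$. Then for each filter $k$
\[
 \|D[k_\ka]P_E\|^2\leq C_k\,ME\,(\ka^{-1}+\ka^{-3})\sup_\psi\int\|D_y\psi\|^2d\mu(y)\,,
\]
where $\psi$ runs over the unit vectors of $P_E\Hc$.
\end{lem}
\begin{proof}
Denote the supremum by $\Sigma$. For a non-commuting pair use
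\[
 |\<\psi,[D_y(s),D_{y'}(s')]\psi\>|\leq\|D_y(s)\psi\|^2+\|D_{y'}(s')\psi\|^2\,.
\]
This gives $|\<\psi,[D(s),D(s')]\psi\>|\leq2M(1+|s-s'|)^2\Sigma$. Integrate with $k_\ka(s)\overline{k_\ka(s')}$ and apply Lemma~\ref{bu}.
\end{proof}

\begin{lem}\label{unif}
Let $A\in\Lc$, $r\geq1$, and let $k$ be a filter. Then
\begin{equation}\label{un}
 \|A_r(F)[k]P_E\|\leq C\|AP_E\|\,\|F\|_2\,,\qquad\|\ddot A_r(F)P_E\|\leq C_A(1+E)^{p+1}\|F\|_2\,.
\end{equation}
The first constant depends only on $k$, $E$ and the localization region of $A$. The exponent $p$ is that of the energy bounds for $A$ and its derivatives.
\end{lem}
\begin{proof}
Lemma~\ref{square} applies with $D_n=rF(n)A(r,rn)$ and $M=Cr^{-2}$. This gives the first bound. For the second, split the energy transfer by a smooth dyadic partition of unity. The part at scale $\ka$ which lowers the energy is $\ka^{2-N}(\p_0^NA)_r(F)[k_\ka]$, where $N$ is arbitrary and the filter $k$ depends only on $N$. The part which raises the energy is its adjoint, and is estimated by the former on $P_{E+2\ka}\Hc$. For $\ka\leq1$ take $N=0$; both parts are then at most $C\ka^{1/2}(1+E)^{p+1/2}\|F\|_2$. For $\ka>1$ take $N>p+3$. The sum over dyadic $\ka$ converges.
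\end{proof}

\begin{thm}\label{cook}
Let $A=\Phi_\pi(g)$ with $g(x)=g_0''(x^0)g_1(\vx)$, where $g_0$, $g_1$ and the density $h$ are Gevrey functions. For each filter $k$ and each $E$ there are a bounded operator $b$ and positive constants $C,c,\la,\tau_0$ such that
\[
 \|A^{t,\tau}(1)[k]P_E-b\|\leq C\tau^{-c}\qquad\text{for}\quad\tau_0\leq\tau\leq t/\la^2\,.
\]
\end{thm}
\begin{proof}
It suffices to show that, in this range and for $t'\in[t,t+\tau]$, $\tau'\in[\tau,2\tau]$,
\begin{equation}\label{step}
 \big\|\big(A^{t,\tau}(1)-A^{t',\tau'}(1)\big)[k]P_E\big\|\leq C\tau^{-c}\,.
\end{equation}
Indeed, one first doubles $\tau$ until the line $\tau=t/\la^2$ is reached, and then moves along this line in steps of length $\tau$. The errors form geometric series.

Let $\tilde h(s)=\int_{-\infty}^sh$ and $v(r)=\tilde h((r-t)/\tau)-\tilde h((r-t')/\tau')$. The functions $s\mapsto v(t+\tau s)$ form a bounded Gevrey family supported in $[0,3]$. The wave operator in polar coordinates gives
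\[
 (\Box A)_r(F)=2\p_r\dot A_r(F)-\p_r^2A_r(F)-r^{-2}A_r(\triangle_{S^2}F)\,.
\]
Therefore the operator $D(F)=\int v(r)(\Box A)_r(F)\,dr$ equals
\begin{equation}\label{parts}
 D(F)=-\int\big\{2v'\dot A_r(F)+v''A_r(F)+r^{-2}v\,A_r(\triangle_{S^2}F)\big\}\,dr\,.
\end{equation}
So $A^{t,\tau}(1)-A^{t',\tau'}(1)=D(1)+\int v''A_r(1)\,dr$. On $P_E\Hc$ the last term is $O(1/\tau)$ by \eqref{un}. It remains to estimate $D(1)[k]$.

\emph{Decomposition into tubes.} Put $\rho=\sqrt\tau$ and $\vth=\rho/t$, and choose a maximal $\vth$-separated set $\{n_i\}\subset S^2$. Let $\chi\geq0$ be a Gevrey function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
 \chi_i(n)=\frac{\chi(|n-n_i|/\vth)}{\sum_j\chi(|n-n_j|/\vth)}\,,\qquad D_i=D(\chi_i)\,,
\]
so that $D(1)=\sum_iD_i$. We have $\|\chi_i\|_2\leq C\vth$ and $\|\triangle_{S^2}\chi_i\|_2\leq C/\vth$, and $A$ is a second time derivative. By \eqref{un} and \eqref{parts}, $D_i$ and each of its time derivatives is bounded on $P_{E'}\Hc$ by $C\vth(1+E')^{p+1}$, for all $E'$. Hence
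\begin{equation}\label{apriori}
 \|D_iP_E\|\leq C\vth\,,\qquad\|D_i^2P_E\|\leq C\vth^2\,.
\end{equation}

The difference of $(r,rn)$ and $(r',r'n')$ has Lorentz square $-rr'|n-n'|^2$. For $r,r'\in\supp v$ its Euclidean length is at most $C(\tau+t|n-n'|)$. It follows that $[D_i,D_j(s)]=0$ whenever $|n_i-n_j|\geq C\vth(1+|s|)$. Thus Lemma~\ref{square} applies with the counting measure and $M=C$:
\begin{equation}\label{sumD}
 \|D(1)[k]P_E\|^2\leq C\sup_\psi\sum_i\|D_i\psi\|^2\,.
\end{equation}

\emph{One tube in the vacuum.} By Proposition~\ref{transp}, $D_i=\Phi_\pi(\Box f_i)$, where $f_i$ is the spatial convolution of $g_1$ with
\[
 (4\pi|\vx|)^{-1}\,v(|\vx|)\,\chi_i(\hat x)\,g_0''(x^0-|\vx|)\,.
\]
Introduce coordinates $y$, with $y^\perp$ orthogonal to $n_i$, by
\[
 x=(t,tn_i)+\tau y^+(1,n_i)+\rho\,(0,y^\perp)+y^-(1,-n_i)\,.
\]
This is a translation composed with a boost of rapidity $\log\rho$ and a dilation by $\rho$. The support of $f_i$ lies in a fixed double cone in $y$. For large $\la$ and $\tau_0$ the functions
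\[
 x^0-|\vx|\,,\qquad(|\vx|-t)/\tau\,,\qquad(\hat x-n_i)/\vth\,,\qquad t/|\vx|
\]
are holomorphic and uniformly bounded on a fixed complex neighbourhood of this double cone. To see this, note that $|\vx|=z(1+\tau(y^\perp)^2/z^2)^{1/2}$ with $z=t+\tau y^+-y^-$. Two consequences follow. The double cone lies in $\Sc(n_i,\vth)$ for a fixed $R$. Also, the functions $tf_i$, expressed in $y$, form a bounded Gevrey family.

Lorentz covariance in $\Hc_0$ and Proposition~\ref{mom} now give
\[
 \|J(f_i)^n\W\|\leq\big(Cn^mt^{-1}\rho^{4+S-\Delta}\big)^n=\big(Cn^m\vth\rho^{-\beta}\big)^n\,.
\]
Let $B$ be the closure of $J(f_i)$, and put $L=\vth\rho^{-\beta/2}$ and $Q_i=1-e_L\in\A(\Sc(n_i,\vth))$. Use \eqref{cheb} with $n$ a small multiple of $\rho^{\beta/2m}$. It shows that $Q_i$ is $K$-rare with $K=c\,\tau^{\beta/4m}$.

\emph{Summation.} For $L'\geq L$ we have $\|B_{L'}e_L\|\leq L$. Hence $|\<D_i\xi,\pi(e_L)\psi\>|\leq L\|\xi\|\|\psi\|$ for $\xi\in\D_0$, and by continuity for $\xi\in\D$. Take a unit vector $\psi\in P_E\Hc$ and $\xi=D_i\psi$. With \eqref{apriori} we get
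\[
 \|D_i\psi\|^2=\<D_i\xi,\pi(e_L+Q_i)\psi\>\leq C\vth^2\big(\rho^{-\beta/2}+\psi(Q_i)^{1/2}\big)\,.
\]
There are at most $C\vth^{-2}$ tubes. The Schwarz inequality and Theorem~\ref{count}, with $\vep=\beta/16m$, yield
\[
 \sum_i\|D_i\psi\|^2\leq C\tau^{-\beta/4}+C\tau^{-\beta/16m}\,.
\]
Together with \eqref{sumD} this proves \eqref{step}.
\end{proof}

\section{Applications to asymptotic fields}\label{applic}

Fix a Gevrey density $h$, and write $\Lim=\limsup_{\tau\to\infty}\limsup_{t\to\infty}$. Consider finite sums
\[
 b=b^{t,\tau}=\sum_iA_i^{t,\tau}(F_i)[k_i]\,,
\]
with $A_i\in\Lc$ and filters $k_i$. In the vacuum representation $b\W=0$. By Lemma~\ref{vac} in Appendix~\ref{appvac}, as $t,\tau\to\infty$ the vector $b^*\W$ tends to
\[
 \eta(b)=\sum_i\overline{\hat k_i(-H)}\,F_i(\hat P)\,\Pi_0A_i\W\,,\qquad\hat P=\vec P/|\vec P|\,.
\]

\begin{lem}\label{ccr}
For two such sums
\[
 \Lim\big\|P_E\big([b,b'^*]-\<\eta(b),\eta(b')\>\big)P_E\big\|=0\,,\qquad\Lim\|P_E[b,b']P_E\|=0\,.
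\]
If all $\hat k_i$ vanish on $(-\ka,0)$, then
\begin{equation}\label{lln}
 \Lim\|bP_E\|^2\leq(E/\ka)\,\|\eta(b)\|^2\,.
\end{equation}
\end{lem}
\begin{proof}
It is enough to show that, for fixed $\tau$ and $t\to\infty$, each commutator approaches its vacuum expectation value in norm on $P_E\Hc$. Then \eqref{lln} follows from Lemma~\ref{bu}.

On any subspace of bounded energy, each $A_i$ is a norm limit of smooth observables from a fixed local algebra. One takes the truncations of Proposition~\ref{transp} and smears them slightly; this works in $\pi$ and in the vacuum representation simultaneously. By the first bound in \eqref{un} we may therefore assume that the $A_i$ are bounded and smooth.

The commutator of two terms is an integral over directions $n,n'$, over the averaging parameters, and over the time variables $s,s'$ of the filters. Its density is $O(t^2)$ and decreases rapidly in $s,s'$. The integrand vanishes unless $t|n-n'|\leq C(1+\tau+|s|+|s'|)$. Consequently the commutator has the form $\int T_{t,n}(t,tn)\,dn$. Here $T_{t,n}$ is an integral of operators $[A_i(y),A_j'(y')]$ against measures in $(y,y')$ which are uniformly bounded and uniformly tight.

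All $T_{t,n}$ thus lie in a norm compact set, which is approximated uniformly by finite sets of smooth local operators. Apply the first bound in \eqref{sphere} to the real and imaginary parts of these operators, in both representations. By Definition~\ref{adm}\,(iii), $u_\infty$ is the vacuum expectation value.
\end{proof}

Let $\hs_c$ consist of the vectors of $\hs$ whose energy lies in a compact subset of $(0,\infty)$. Fix a real, even $\zeta\in C_c^\infty(\mR)$ equal to $1$ near $0$, and for $\xi\in\hs$ put $\xi_\ka=\big(\zeta(\ka H)-\zeta(H/\ka)\big)\xi$.

\begin{thm}\label{main}
Let $\pi$ be admissible. There are operators $a^\out(\eta)$, antilinear in $\eta\in\hs_c$, which together with their adjoints leave $\D_0$ invariant and have the following properties.\\
(i) On $\D_0$,
\begin{gather*}
 [a^\out(\eta),a^\out(\eta')^*]=\<\eta,\eta'\>\,,\qquad[a^\out(\eta),a^\out(\eta')]=0\,,\\
 U(x)\,a^\out(\eta)\,U(-x)=a^\out(U_0(x)\eta)\,.
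\end{gather*}
(ii) Let $A=A^*$ be a smooth local observable with $\Pi_0A\W\in\hs$, and put $\xi=F(\hat P)\Pi_0A\W$. For every probability density $h$ and every $E$,
\[
 \lim_{t,\tau\to\infty}\pi\big(A^{t,\tau}(F)\big)P_E=\lim_{\ka\to0}\big(a^\out(\xi_\ka)+a^\out(\xi_\ka)^*\big)P_E\,,
\]
and both limits exist in norm.\\
The same holds for the incoming approximants, with operators $a^\inc(\eta)$.
\end{thm}
\begin{proof}
Let $\eta\in\hs_c$ have energy in a compact subset of $(\ka,1/\ka)$. Consider sums $b'$ built from the operators of Theorem~\ref{cook}, with $F=1$ and with $\supp\hat k_i\subset(-1/\ka,-\ka)$. Products of Gevrey functions span a dense set of test functions, so $\eta$ is a limit of vectors $\eta(b')$. By Theorem~\ref{cook} each $b'$ has a limit $b'_\infty$ on $\D_0$, with $\Lim\|(b'-b'_\infty)P_E\|=0$ for all $E$. By \eqref{lln}, as $\eta(b')\to\eta$ the operators $b'_\infty P_E$ converge in norm to a limit which depends only on $\eta$. This defines $a^\out(\eta)$. It lowers the energy by an amount between $\ka$ and $1/\ka$, so the adjoints converge as well and preserve $\D_0$.

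Applying \eqref{lln} to $b-b'$, we find for every sum $b$ with $\eta(b)\in\hs$
\begin{equation}\label{conv}
 \Lim\big\|\big(b-a^\out(\eta(b))\big)P_E\big\|=0\,.
\end{equation}
The commutation relations follow from Lemma~\ref{ccr}. Covariance follows by translating the $A_i$. This proves (i).

Now let $\tilde b^{t,\tau}$ be formed with an arbitrary density $\tilde h$. For fixed $\tau_1$, the weights in $r$ which define $\tilde b^{t,\tau}$ and $\int\tilde h(s)\,b^{t+\tau s,\tau_1}ds$ differ in $L^1$ by a quantity which is independent of $t$ and vanishes as $\tau\to\infty$. By \eqref{un} and \eqref{conv}, letting $\tau_1\to\infty$ last, we get $\tilde b^{t,\tau}P_E\to a^\out(\eta(b))P_E$ in norm as $t,\tau\to\infty$.

Let $\hat k=\zeta$. For small $\ka$ the function $k_{1/\ka}-k_\ka$ is the sum of a filter and its complex conjugate. Hence, in norm on $P_E\Hc$,
\[
 A^{t,\tau}(F)[k_{1/\ka}-k_\ka]\longrightarrow a^\out(\xi_\ka)+a^\out(\xi_\ka)^*\,.
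\]
The two remaining parts are small uniformly in $t\geq1$ and $\tau$. The second bound in \eqref{un} gives
\[
 \big\|\big(A^{t,\tau}(F)-A^{t,\tau}(F)[k_{1/\ka}]\big)P_E\big\|\leq C\ka\,.
\]
The self-adjoint operator $A^{t,\tau}(F)[k_\ka]$ maps $P_E\Hc$ into $P_{E+1}\Hc$. Its norm on $P_E\Hc$ is therefore $O(\sqrt\ka)$ by the second bound in \eqref{sphere}. This proves (ii).

For the incoming fields, apply the result to the reflected net $O\mapsto\A(-O)$, taken together with its fields and with $\pi$ on the conjugate Hilbert spaces. All assumptions are preserved.
\end{proof}

Recall from~\cite{ad17} that a covariant representation of positive energy is \emph{hypercone localized} if the following holds. For every future lightcone $V$ and every hypercone $\mathcal C\subset V$, it is unitarily equivalent to the vacuum representation on the observables in $\mathcal C^c$, the causal complement of $\mathcal C$ in $V$.

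\begin{col}\label{hyper}
Hypercone localized representations are admissible. Hence both the outgoing and the incoming fields of the particles in $\hs$ exist in them.
\end{col}
\begin{proof}
Given a double cone $O$, choose $V\supset\overline O$ and a direction $n_0$. A narrow hypercone placed far out in the direction $-n_0$ is spacelike to $O+(r,rn)$ for all $r\geq0$ and all $n$ in a cap around $n_0$. In particular $\pi$ is normal on $\A(O)$.

Let $A=A^*\in\A(O)$ be smooth and let $\psi\in\D_0$ be a unit vector. On the cap, $\psi(A(r,rn))$ is the expectation value of $A(r,rn)$ in a fixed vector of $\Hc_0$. By Lemma~\ref{dir} in the vacuum representation, and by density, it tends to $\w(A)$ in $L^2$ of the cap. By the same lemma in $\pi$ it tends to $u_\infty$. So $u_\infty=\w(A)$, and condition (iii) follows by polarization and density.
\end{proof}

The last corollary gives both wave operators of Compton scattering in one representation. That massive particles are vacua of the asymptotic massless fields was shown in~\cite{ad17}; we include a short proof adapted to our setting.

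\begin{col}\label{compton}
Let $\pi$ be admissible, and let $\Hc_1\subset\Hc$ be the eigenspace of $P\cdot P$ for an eigenvalue $m_1^2>0$. Let $\Gamma(\hs)$ be the symmetric Fock space, with vacuum $\W_F$. Then
\[
 W^\out\big(a^*(\eta_1)\cdots a^*(\eta_n)\W_F\otimes\Psi\big)=a^\out(\eta_1)^*\cdots a^\out(\eta_n)^*\Psi
\]
extends to an isometry $\Gamma(\hs)\otimes\Hc_1\to\Hc$ which intertwines the translations, and likewise for $W^\inc$. So the scattering operator $(W^\out)^*W^\inc$ exists as a contraction.
\end{col}
\begin{proof}
By Theorem~\ref{main}\,(i) it suffices to show that $a^\out(\eta)\Psi=0$ for $\Psi\in\Hc_1\cap\D_0$. Let $\{\eta_i\}$ be an orthonormal basis of the part of $\hs$ with energy in $[\ka,1/\ka]$, and let $N$ be a finite sum of the operators $a^\out(\eta_i)^*a^\out(\eta_i)$. The product $N(N-1)\cdots(N-j)$ is a sum of normal ordered terms with $j+1$ annihilators. It vanishes on $P_E\Hc$ when $j+1>E/\ka$. Hence $\<\psi,N\psi\>\leq(E/\ka)\|\psi\|^2$ on $P_E\Hc$, and the map
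\[
 T\psi=\sum_ia^\out(\eta_i)\psi\otimes\eta_i
\]
is bounded there. It is independent of the basis, and so intertwines $U$ with $U\otimes U_0$.

By Lorentz covariance of the vacuum sector, the spectral measure of the translations on $\hs$ is absolutely continuous on the lightcone. For fixed $q$ the lightlike momenta $p$ with $(q+p)^2=m_1^2$ form a null set. Thus $U\otimes U_0$ has no vectors of mass $m_1$ in $\Hc\otimes\hs$, and $T\Psi=0$.
\end{proof}

We make no claim of asymptotic completeness, and the operators of Theorem~\ref{main} need not form a Fock representation. In infravacuum sectors they do not, already for the free field.

\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{A double commutator}\label{applog}

\begin{lem}\label{log}
Let $Y\geq1$ be a norm $C^1$ function of a real parameter, with $\pm Y'\leq KY$. Then $X=\log Y$ is norm $C^1$, and $\|e^{sX}[X,X']e^{-sX}\|\leq CK$ for $|s|\leq1/4$, with a numerical constant $C$.
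\end{lem}
\begin{proof}
Differentiability follows from the holomorphic functional calculus. Put $V=Y^{-1/2}Y'Y^{-1/2}$, so that $\|V\|\leq K$, and let $\delta=[X,\,\cdot\,]$. Duhamel's formula gives
\[
 V=\int_{-1/2}^{1/2}e^{u\delta}X'\,du=\frac{\sinh(\delta/2)}{\delta/2}\,X'\,.
\]
The bounded operator $\delta$ generates the group of isometries $e^{iu\delta}$. It therefore has a smooth functional calculus, given by Fourier integrals, which extends the power series calculus. Thus
\[
 e^{s\delta}\delta X'=p_s(\delta)V\,,\qquad p_s(y)=\frac{y^2e^{sy}}{2\sinh(y/2)}\,.
\]
For $|s|\leq1/4$ the functions $p_s$ form a bounded set in the Schwartz space. Their Fourier transforms are bounded in $L^1$, and so $\|p_s(\delta)V\|\leq C\|V\|$.
\end{proof}

\section{A bound on moments}\label{appgev}

\begin{lem}\label{gev}
Let $\Phi$ be a field in $\Hc_0$ with $\|(1+H)^{-N}\Phi(0)(1+H)^{-N}\|\leq1$ for an integer $N\geq1$. For $g$ in a bounded Gevrey family, $\|\Phi(g)^n\W\|\leq(Cn^{8N})^n$. The constant depends only on $N$, the family and the number of components.
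\end{lem}
\begin{proof}
Write $\Phi(g)=(1+H)^{-N}(1+H)^N\Phi(g)$ and commute $(1+H)^N$ to the right. This gives
\[
 \|\Phi(g)\psi\|\leq C\sum_{k\leq N}\|\p_0^kg\|_1\,\|(1+H)^{2N}\psi\|\,.
\]
Let $\psi=\Phi(g_1)\cdots\Phi(g_l)\W$. Up to phases, $(1+H)^{2N}\psi$ is a sum of $(l+1)^{2N}$ vectors of the same form, in which at most $2N$ time derivatives are distributed among the $g_i$. By induction
\[
 \|\Phi(g)^n\W\|\leq(Cn^{2N})^n\max\Big\{\prod_{i=1}^n\|\p_0^{k_i}g\|_1:\ \sum_ik_i\leq3Nn\Big\}\,.
\]
The maximum is at most $C^n(3Nn)!^2\leq(Cn^{6N})^n$.
\end{proof}

\section{A limit in the vacuum}\label{appvac}

The following statement is standard, cf.~\cite{bu77}. We prove it in the form used above.

\begin{lem}\label{vac}
In the vacuum representation, for $A\in\Lc$ and a filter $k$,
\[
 \lim_{t,\tau\to\infty}\big(A^{t,\tau}(F)[k]\big)^*\W=\overline{\hat k(-H)}\,F(\hat P)\,\Pi_0A\W\,.
\]
\end{lem}
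\begin{proof}
Let $\mu$ be the energy-momentum spectral measure of $\overline{\hat k(-H)}A\W$. By \eqref{un}, the integral
\[
 \|(A_r(1)[k])^*\W\|^2=\int|\vp|^{-2}\sin^2(r|\vp|)\,d\mu(p)
\]
is bounded in $r\geq1$. Averaging over $r$ and using Fatou's lemma, we get $\int|\vp|^{-2}d\mu<\infty$.

By stationary phase on the sphere, $-2\dot A_r(F)\W$ is obtained from $A\W$ by the multiplier
\[
 \frac{p^0}{|\vp|}\Big\{F(\hat p)e^{ir(p^0-|\vp|)}-F(-\hat p)e^{ir(p^0+|\vp|)}+O\big((1+r|\vp|)^{-1}\big)\Big\}\,.
\]
Its average with $h$ is bounded by $C/|\vp|$ on $\supp\mu$. As $t,\tau\to\infty$, the average tends to $F(\hat p)$ if $p^0=|\vp|>0$ and to $0$ if $p^0>|\vp|>0$. Dominated convergence completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad17} Alazzawi, S., Dybalski, W.: Compton scattering in the Buchholz--Roberts framework of relativistic QED. Lett. Math. Phys. \textbf{107}, 81--106 (2017)

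\bibitem{bu77} Buchholz, D.: Collision theory for massless bosons. Commun. Math. Phys. \textbf{52}, 147--173 (1977)

\bibitem{bu82} Buchholz, D.: The physical state space of quantum electrodynamics. Commun. Math. Phys. \textbf{85}, 49--71 (1982)

\bibitem{bu90} Buchholz, D.: Harmonic analysis of local operators. Commun. Math. Phys. \textbf{129}, 631--641 (1990)

\bibitem{br14} Buchholz, D., Roberts, J.E.: New light on infrared problems: sectors, statistics, symmetries and spectrum. Commun. Math. Phys. \textbf{330}, 935--972 (2014)

\bibitem{dd23} Duch, P., Dybalski, W.: Infrared problem in quantum electrodynamics. arXiv:2307.06114

\bibitem{dh15} Duch, P., Herdegen, A.: Massless asymptotic fields and Haag--Ruelle theory. Lett. Math. Phys. \textbf{105}, 245--277 (2015)

\bibitem{dy05} Dybalski, W.: Haag--Ruelle scattering theory in presence of massless particles. Lett. Math. Phys. \textbf{72}, 27--38 (2005)

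\bibitem{fh81} Fredenhagen, K., Hertel, J.: Local algebras of observables and pointlike localized fields. Commun. Math. Phys. \textbf{80}, 555--561 (1981)

\bibitem{fgs01} Fr\"ohlich, J., Griesemer, M., Schlein, B.: Asymptotic electromagnetic fields in models of quantum-mechanical matter interacting with the quantized radiation field. Adv. Math. \textbf{164}, 349--398 (2001)

\bibitem{gr75} Gross, L.: Logarithmic Sobolev inequalities. Amer. J. Math. \textbf{97}, 1061--1083 (1975)

\bibitem{gu15} Guth, L.: A short proof of the multilinear Kakeya inequality. Math. Proc. Cambridge Philos. Soc. \textbf{158}, 147--153 (2015)

\bibitem{hb71} Herbst, I.: One-particle operators and local internal symmetries. J. Math. Phys. \textbf{12}, 2480--2490 (1971)

\bibitem{he14} Herdegen, A.: On energy-momentum transfer of quantum fields. Lett. Math. Phys. \textbf{104}, 1263--1280 (2014)

\bibitem{hl25} Hollands, S., Longo, R.: Bekenstein bound for approximately local charged states. arXiv:2501.03849

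\bibitem{lpw81} Landau, L., Fernando Perez, J., Wreszinski, W.F.: Energy gap, clustering, and the Goldstone theorem in statistical mechanics. J. Stat. Phys. \textbf{26}, 755--766 (1981)

\bibitem{le01} Ledoux, M.: The Concentration of Measure Phenomenon. American Mathematical Society, Providence (2001)

\bibitem{lo24} Longo, R.: A Bekenstein-type bound in QFT. arXiv:2409.14408

\end{thebibliography}

\end{document}
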